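\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\Y}{{\mathscr Y}}
\newcommand{\A}{{\mathscr A}}
\newcommand{\K}{{\mathscr K}}
\newcommand{\J}{{\mathscr J}}
\newcommand{\calL}{{\mathscr L}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\bar\varepsilon}
\newcommand{\n}{\Vert}
\newcommand{\one}{{\bf 1}}
\allowdisplaybreaks

\begin{document}

\title[Strong Feller property beyond the Girsanov regime]
{Null controllability and the strong Feller property for SPDEs driven by a fractional Brownian motion, beyond the Girsanov regime}
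\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider semilinear parabolic equations driven by a possibly degenerate cylindrical fractional Brownian motion with Hurst parameter $\beta>\frac12$, with drift in the range of the noise. Uniqueness in law is proved for drifts with modulus of continuity $(\log 1/\delta)^{-p}$, $p>2\beta-1$, and hence for every H\"older exponent. If the triple logarithm of the cost of null control is integrable, the laws for different initial data are equivalent and depend continuously on the datum in total variation. Neither the exponent $2\beta-1$ nor the integral condition can be improved. With no condition on the cost, the H\"older condition of Maslowski and van Neerven is shown to be optimal.
\end{abstract}

\maketitle

\section{Introduction}

For a linear stochastic evolution equation driven by a Wiener process, equivalence of the laws at time $T$ for all initial data amounts to null controllability of a deterministic system \cite{DZ}. Maslowski and van Neerven \cite{MN} carried this principle over to
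\begin{equation}\label{SEE}
\left\{\begin{aligned}
dX_t&=(AX_t+BG(t,X_t))\,dt+B\,dW^\beta_t,\\ X_0&=x,
\end{aligned}\right.
\end{equation}
with $G$ independent of $t$. Here $A$ generates an analytic semigroup $S$ on a Hilbert space $E$, $W^\beta$ is an $H$-cylindrical fractional Brownian motion (fBm), and the Hilbert--Schmidt norm of $S(t)B$ is $O(t^{-\lambda})$ for some $\lambda<\beta$. The control system is
\begin{equation}\label{CS}
y'=Ay+Bu,\qquad y(0)=x.
\end{equation}
By \cite[Theorem 4.2]{MN}, null controllability of \eqref{CS} in time $T$, in a suitable space of controls, is equivalent to each of two properties of the laws $\nu^x_T$ of $X_T$. The first is their mutual equivalence. The second is the \emph{strong Feller property}, that is, continuity of $x\mapsto\nu_T^x(D)$ for all Borel sets $D$. For $\beta>\frac12$ that theorem requires $G$ to be H\"older continuous with exponent
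\begin{equation}\label{MN}
\alpha>\frac{\beta-\frac12}{\beta-\lambda}.
\end{equation}
The condition comes from the Girsanov formula of \cite{DMP}, which is combined with the method of \cite{MS}. If $\lambda\ge\frac12$, as for the heat equation in two or three dimensions with spatially white noise, it admits only constant $G$.

We know of no result for \eqref{SEE} in this generality below \eqref{MN}. For $E=H=\R^d$, $A=0$, $B=I$, condition \eqref{MN} is the threshold for pathwise uniqueness in \cite{CG}. In that case the generalised couplings of \cite{KS,BM} have recently given uniqueness in law for bounded measurable drifts when $\frac12<\beta<\frac{1+\sqrt5}4$ \cite{BLL}, and for some distributional drifts when $\frac12<\beta<\frac34$ \cite{La}. These proofs use the non-degeneracy of the noise. For strong Feller properties with degenerate noise and differentiable coefficients see \cite{HP} (fBm, finite dimensions) and \cite{LX} (Wiener noise).

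Here \eqref{MN} is replaced, for all $\frac12<\beta<1$ and $\lambda<\beta$, by the requirement that on bounded sets
\begin{equation}\label{mod}
\n G(t,x)-G(t,y)\n\le C\Big(\log\Big(e+\frac1{\n x-y\n}\Big)\Big)^{-p}
\end{equation}
for some $p>2\beta-1$. Let $\kappa(t)\in[0,\infty]$ be the \emph{cost of null control}: the least constant such that each $x$ can be steered to $0$ in time $t$ with $\n u\n_{L^2(0,t;H)}\le\kappa(t)\n x\n$. We shall use the condition
\begin{equation}\label{cost}
\int_0^1\log^+\log^+\log^+\kappa(t)\,dt<\infty ,
\end{equation}
which is far weaker than the bound $\kappa(t)\le e^{C/t}$ for heat equations.

In Section \ref{sec2} the equation is rewritten in terms of infinitely many observations of its drift in independent white noises. In Section \ref{sec3} we prove that the corresponding nonlinear filters are stable and deduce uniqueness in law. Section \ref{sec4} contains the main result, Theorem \ref{main}: under \eqref{mod} and \eqref{cost} the laws $\nu^x_T$ are equivalent and continuous in $x$ in total variation. In Section \ref{sec5} we show that uniqueness may fail for every $p<2\beta-1$, that \eqref{cost} is sharp, and that null controllability alone, even in all times, is insufficient whenever \eqref{MN} fails. The case $p=2\beta-1$ is left open.

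\section{A decomposition of the fractional noise}\label{sec2}

Throughout, $\frac12<\beta<1$ and $\g:=\beta-\frac12$. The letters $C,c$ denote positive constants which may change from line to line.

\begin{assumption}\label{ass}
The spaces $H,E$ are real separable Hilbert spaces, $A$ generates an analytic $C_0$-semigroup $S$ on $E$, $B\in\calL(H,E)$, and $\n S(t)B\n_{\calL_2(H,E)}\le Ct^{-\lambda}$ on $(0,1]$ for some $\lambda\in[0,\beta)$.
\end{assumption}

Our hypotheses are invariant under linear changes of time, so the proofs are given for $T=1$. The process $Z_t=\int_0^tS(t-s)B\,dW^\beta_s$ satisfies $\E\n Z_t-Z_s\n^2\le C|t-s|^c$ and has a continuous version \cite[Proposition 3.1]{MN}. A \emph{weak solution} of \eqref{SEE} is a pair $(X,W^\beta)$, with $X$ continuous, such that
\[
X_t=S(t)x+\int_0^tS(t-s)BG(s,X_s)\,ds+Z_t
\]
and, for each $t$, $X|_{[0,t]}$ is conditionally independent of $W^\beta$ given $W^\beta|_{[0,t]}$. The last requirement says that the Wiener process in the Volterra representation of $W^\beta$ is a Wiener process for the joint filtration.

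\subsection{Kernels with vanishing moments}
Fix $\theta\in(0,\frac12)$. The next construction goes back to Stieltjes; we follow \cite[Chapter VI, \S3.2]{St}.

\begin{lemma}
There is $k\in C^2(\R)$, vanishing on $(-\infty,0]$, such that $\int k=1$, $\int t^nk(t)\,dt=0$ for $n\ge1$, and $|k^{(l)}(t)|\le Ce^{-ct^\theta}$ for $l\le2$.
\end{lemma}

\begin{proof}
The function $f(z)=\exp(-(1-z)^\theta)$ is holomorphic off $[1,\infty)$, and $|f(z)|\le\exp(-\cos(\pi\theta)|1-z|^\theta)$. Put $k_0(t)=\frac e{\pi t}\operatorname{Im}f(t+i0)\one_{t\ge1}$. Cauchy's formula for $z^nf(z)$ at $0$ shows that $k_0$ has the required moments. For small $c$, $e^{ct^\theta}k_0$ is bounded and $e^{ct^\theta}k_0'$ is integrable. Since $t^\theta$ is subadditive, we may take $k=k_0*k_0*k_0$.
\end{proof}

Put $N_i=2^i$, $\varphi_0=k$ and $\varphi_i(t)=N_ik(N_it)-N_{i-1}k(N_{i-1}t)$ for $i\ge1$, and let
\[
\Psi_i(t)=\int_0^t\varphi_i(s)S(t-s)B\,ds .
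\]
The sums $\sum_{i\le n}\varphi_i$ form an approximate identity, so $\sum_i\Psi_i(t)=S(t)B$ for $t>0$, with uniformly bounded partial sums.

\begin{lemma}\label{Psi}
For $l\in\{0,1\}$, $i\ge0$ and $t\in[0,1]$,
\[
\n\Psi_i^{(l)}(t)\n_{\calL(H,E)}+N_i^{-\lambda}\n\Psi_i^{(l)}(t)\n_{\calL_2(H,E)}\le CN_i^le^{-c(N_it)^\theta}.
\]
\end{lemma}

\begin{proof}
We treat the Hilbert--Schmidt norm with $l=0$. For the operator norm replace $\lambda$ by $0$, and for $l=1$ replace $\varphi_i$ by $\varphi_i'$. Write $N=N_i$. For bounded $Nt$ the trivial bound $CNt^{1-\lambda}$ suffices, so let $Nt$ be large.

The integral over $[t/2,t]$ has norm at most $Ct^{-\lambda}e^{-c(Nt)^\theta}$. By analyticity, $\n A^nS(t)B\n_{\calL_2}\le C^{n+1}n!\,t^{-n-\lambda}$. Let $P$ be the Taylor polynomial of degree $n-1$ of $s\mapsto S(t-s)B$ at $0$. Then $C^{n+1}(s/t)^nt^{-\lambda}$ bounds both the remainder for $s\le t/2$ and $P(s)$ for $s\ge t/2$. As $\int_0^\infty\varphi_iP=0$, the integral over $[0,t/2]$ has norm at most
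\[
C^{n+1}t^{-n-\lambda}\int_0^\infty|\varphi_i(s)|s^n\,ds\le Ct^{-\lambda}\big(Cn^{1/\theta}/(Nt)\big)^n .
\]
Take $n=\lfloor c(Nt)^\theta\rfloor$ and use $t^{-\lambda}\le N^\lambda$.
\end{proof}

\subsection{Observations of the drift}
Put $\sigma_i=\sigma N_i^{-\g}$, where $\sigma>0$ will be fixed in Proposition \ref{dec}. A \emph{system} is the law $P$ of a pair $(g,w)$, where $g$ is a bounded continuous $H$-valued process and $w=(w^i)_{i\ge0}$ is a sequence of independent $H$-cylindrical Wiener processes for the filtration $(\F_t)$ generated by $(g,w)$. Its \emph{observations} and their filtrations are
\begin{equation}\label{obs}
Y^i_t=\int_0^tg_s\,ds+\sigma_iw^i_t,\qquad \Y^j_t=\sigma(Y^i_s:\ i\le j,\ s\le t).
\end{equation}

\begin{lemma}\label{hidden}
There is $c_0>0$ with the following property. If $\n g\n\le M$ and $j\ge j_0(M)$, then for each $s$ the event $\Omega_{j,s}\in\F_s$ on which
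\[
\Big\n\sum_{i>j}\int_0^{s\wedge t}\Psi_i(t-r)\,dY^i_r\Big\n\le N_j^{-c_0}e^{-c_0(N_j(t-s)_+)^\theta}\quad\text{for all }t\in[0,1]
\]
has probability at least $1-e^{-N_j}$.
\end{lemma}

\begin{proof}
Write $N=N_i$ and $v(t)=e^{-c(N(t-s)_+)^\theta}$. By Lemma \ref{Psi} the drift part of the $i$-th term is at most $CMN^{-1}v(t)$. The noise part $U(t)$ is absolutely continuous, and $U'$ is obtained by replacing $\Psi_i$ with $\Psi_i'$. The Gaussian vectors $U(t)$ and $N^{-1}U'(t)$ have second moment at most $CN^{2\lambda-2\beta}v(t)^2$ and covariance of norm at most $CN^{-2\beta}v(t)^2$. By Gaussian concentration, their norms in $L^N(\Omega;E)$ are at most
\[
CN^{-\beta}(N^\lambda+N^{1/2})v(t)\le CN^{-c}v(t).
\]
On an interval $I$ of length $1/N$ we have $\sup_I\n U\n\le N\int_I\n U\n+\int_I\n U'\n$, and $v$ varies by a bounded factor. By Markov's inequality, $\n U\n\le CN^{-c}v$ on $[0,1]$ outside an event of probability $Ne^{-2N}$. Now sum over $i>j$.
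\end{proof}

Fix $0=t_0<t_1<\dots\uparrow1$, and put $r_k=t_{k+1}-t_k$ and $t_k'=t_k+r_k/2$. For $r\in[t_{k-1},t_k)$ and $t\ge r$ define
\[
\Psi_i(t,r)=\int_r^{t\wedge t_k'}\varphi_i(v-r)S(t-v)B\,dv .
\]
This equals $\Psi_i(t-r)$ for $t\le t_k'$ and evolves under $S$ afterwards. Again $\sum_i\Psi_i(t,r)=S(t-r)B$. For $z\in C([t_k,1];E)$ consider the equation
\begin{equation}\label{Ek}
X_t=z_t+\sum_i\int_{t_k}^t\Psi_i(t,r)\,dY^i_r,\quad dY^i_r=G(r,X_r)\,dr+\sigma_i\,dw^i_r,\quad t\in[t_k,1].
\end{equation}
Conditionally on $\F_{t_{k+1}}$, a solution solves the same equation with index $k+1$ and datum
\begin{equation}\label{next}
z^+_t=z_t+\sum_i\int_{t_k}^{t_{k+1}}\Psi_i(t,r)\,dY^i_r,\qquad t\in[t_{k+1},1].
\end{equation}

\begin{proposition}\label{dec}
There is $\sigma>0$ such that, after extending the probability space, every weak solution of \eqref{SEE} solves \eqref{Ek} with $k=0$ and $z=S(\cdot)x+Z'$. Here $Z'$ is a continuous process, measurable with respect to the initial $\sigma$-algebra, whose law does not depend on $x$, $G$ or the solution.
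\end{proposition}

\begin{proof}
For $f\in L^2(0,1;H)$, the variance of $W^\beta(f)$ is
\begin{equation}\label{var}
\n f\n_\beta^2=c_\beta\int_\R\n\hat f(\xi)\n^2|\xi|^{-2\g}\,d\xi .
\end{equation}
Up to a factor, this norm is dual to the one given by $[u]^2=\iint\n u_t-u_s\n^2|t-s|^{-1-2\g}\,ds\,dt$. Since $\g<\frac12$, the fractional Hardy inequality gives $[\one_Iu]\le C[u]$ for all intervals $I$. Also $[\sum u_k]^2\le2\sum[u_k]^2$ for disjointly supported $u_k$. By duality, for disjoint intervals $I_k$,
\begin{equation}\label{mult}
\sum_k\n\one_{I_k}f\n_\beta^2\le C\n f\n_\beta^2 .
\end{equation}
Put $I_k=[t_{k-1},t_k']$ and
\[
W''(f)=\sum_{k\ge1}\sum_i\sigma_i\int_{t_{k-1}}^{t_k}\Big\langle\int_{I_k}\varphi_i(v-r)f(v)\,dv,\,dw^i_r\Big\rangle .
\]
We have $|\hat\varphi_0(\xi)|\le C(1+|\xi|)^{-1}$ and $|\hat\varphi_i(\xi)|\le C\min(|\xi|/N_i,N_i/|\xi|)$ for $i\ge1$. Hence $\sum_i\sigma_i^2|\hat\varphi_i(\xi)|^2\le C\sigma^2|\xi|^{-2\g}$. Plancherel's theorem and \eqref{mult}, applied to even and odd $k$ separately, give $\E W''(f)^2\le\n f\n_\beta^2$ for small $\sigma$. So an fBm can be realised as $W'+W''$ with a Gaussian process $W'$ independent of $w$.

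Given a weak solution, sample $(W',w)$ from its conditional law given $W'+W''=W^\beta$, conditionally independently of $X$. Since $W^\beta|_{[0,t]}$ is determined by $W'$ and $w|_{[0,t]}$, the increments of $w$ after $t$ are independent of $(W',w|_{[0,t]},X|_{[0,t]})$. Finally,
\[
Z_t=Z'_t+\sum_i\sigma_i\int_0^t\Psi_i(t,r)\,dw^i_r
\]
with $Z'$ determined by $W'$. The process $Z'$ and the noise terms in \eqref{Ek} are Gaussian, with increments dominated in $L^2$ by those of $Z$, so they have continuous versions.
\end{proof}

\section{Stability of filters and uniqueness in law}\label{sec3}

In this section and the next, Assumption \ref{ass} is in force together with the following condition.
\begin{itemize}
\item[(G)] The function $G:[0,\infty)\times E\to H$ is continuous and grows at most linearly in $x$, locally uniformly in $t$. For some $p>2\beta-1$ it satisfies \eqref{mod} on each bounded set, with a constant depending on the set.
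\end{itemize}
We may suppose $p<1$. Choose $\theta<\frac12$ so that
\[
q:=\theta p\in(\g,\tfrac12),\qquad\text{and put}\quad a:=(q-\g)/5 .
\]
We call $G$ \emph{tame} if it is bounded and \eqref{mod} holds globally. We then put $M=1+\sup\n G\n$ and denote the right-hand side of \eqref{mod} by $\omega(\n x-y\n)$. Thus
\begin{equation}\label{om}
\omega(Ce^{-cv^\theta})\le C'v^{-q},\qquad v>0.
\end{equation}

Let $G$ be tame. For $t\in(0,1]$, $\e>0$ and $z\in C([0,t];E)$, let $\A(z,t,\e)$ be the set of systems on $[0,t]$ such that $\n g\n\le M$ and, almost surely for all $s\in(0,t]$,
\[
\n g_s-G(s,X_s)\n\le\e\,(t/s)^q,\qquad\text{where }X_s=z_s+\sum_i\int_0^s\Psi_i(s-r)\,dY^i_r .
\]
We use the same notation on shifted time intervals.

\begin{proposition}\label{core}
If $P,Q\in\A(z,t,\e)$ and $\e\sqrt t\le N_j^{-\g-4a}$, then
\[
\sup_{D\in\Y^j_t}|P(D)-Q(D)|\le CN_j^{-3a}.
\]
The constant $C$ is independent of $z,t,\e,j$, and depends on $G$ only through $M$ and $\omega$.
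\end{proposition}

The proof needs some notation and a lemma. The \emph{filter} $b^{P,j}_s=\E_P[g_s\,|\,\Y^j_s]$ is regarded as a function of the observations. By the innovation theorem \cite[Chapter 7]{LS}, the processes $\sigma_i^{-1}(Y^i-\int_0^\cdot b^{P,j}_s\,ds)$, $i\le j$, are independent cylindrical $(\Y^j_s)$-Wiener processes under $P$. By the Girsanov theorem for Wiener processes, any two systems are therefore equivalent on $\Y^j_t$. The density process of $Q$ with respect to $P$ is $\rho^j=\exp(L-\frac12\langle L\rangle)$, where $L$ is a continuous $P$-martingale with
\begin{equation}\label{gir}
d\langle L\rangle_s\le CN_j^{2\g}\n b^{P,j}_s-b^{Q,j}_s\n^2\,ds .
\end{equation}
By the Cauchy--Schwarz inequality, for $\Y^j_t$-measurable $F$ with values in $[0,1]$,
\begin{equation}\label{crude}
\E_QF\le\exp(CN_j^{2\g})(\E_PF)^{1/2}.
\end{equation}

Fix $\e_0>0$. No constant below depends on $\e_0$, and neither does the meaning of ``$j$ large''. Call $(t,\e)$ \emph{$j$-admissible} if $\e\ge\e_0$ and $\e\sqrt t\le N_j^{-\g-4a}$. Put
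\[
\be_j(t,\e)=\e+K(N_jt)^{-q},\qquad\Lambda_j=4+\sum_{i\ge j}N_i^{-a},
\]
where $K\ge1$ is chosen in Step 1 below. With $\tau_j=\inf\{s:\rho^{j+1}_s\le\frac12\}$, define
\begin{align*}
\delta_j&=\sup\E_P\big(\n b^{P,j}_t-b^{Q,j}_t\n-\Lambda_j\be_j(t,\e)\big)_+,\qquad
\eta_j=\sup\E_P(1-2\rho^j_t)_+,\\
\zeta_j&=\sup\E_P\one_{\tau_j\ge t}\big(\n b^{P,j+1}_t-b^{Q,j+1}_t\n-\Lambda_{j+1}\be_j(t,\e)\big)_+ .
\end{align*}
The suprema run over all $j$-admissible $(t,\e)$, all $z$, all $G$ obeying the bounds given by $M$ and $\omega$, and all $P,Q\in\A(z,t,\e)$. They are at most $2M$.

\begin{lemma}\label{restart}
There is $C_0$ such that the following holds for large $j$. Let $P,Q\in\A(z,t,\e)$, $0<r<t$, $s=t-r$ and $\e'=\e+C_0(N_jr)^{-q}$. If $(r,\e')$ is $j$-admissible, then $f=\E_P[g_t\,|\,\F_s\vee\Y^j_t]$ satisfies
\[
\E_P\one_{\rho^j_s\ge1/2}\big(\n f-b^{Q,j}_t\n-\Lambda_j\be_j(r,\e')\big)_+\le C(\delta_j+\eta_j+e^{-N_j}).
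\]
\end{lemma}

\begin{proof}
Let $y$ be the path of $(Y^i)_{i\le j}$ up to time $s$, and put
\[
z^y_v=z_{s+v}+\sum_{i\le j}\int_0^s\Psi_i(s+v-u)\,dY^i_u .
\]
Let $P^\xi$ be the conditional law of $(g_{s+\cdot},w_{s+\cdot}-w_s)$ given the full history $\xi$ up to time $s$. We have $t/(s+v)\le r/v$ for $0<v\le r$. Hence \eqref{om} shows that $P^\xi\in\A(z^y,r,\e')$ for almost every $\xi\in\Omega_{j,s}$. The same holds for the conditional laws $Q^{\xi'}$.

Let $\mu$ be the law of $(\sigma_iw^i)_{i\le j}$ on $[0,r]$. Let $\ell^\xi$ be the $\mu$-density of the observations under $P^\xi$, and let $b^\xi$ be the filter of $P^\xi$ at time $r$, so that $f=b^\xi$. Define $\ell^{\xi'}$ and $b^{\xi'}$ likewise from $Q^{\xi'}$. With $\bar\ell=\int\ell^{\xi'}\,Q(d\xi'|y)$, Bayes' formula reads
\[
\bar\ell\,b^{Q,j}_t=\int\ell^{\xi'}b^{\xi'}\,Q(d\xi'|y).
\]
The function $\Phi(h)=(\n h\n-\Lambda_j\be_j(r,\e'))_+$ is convex. From $\ell^\xi\le2\bar\ell+(\ell^\xi-2\bar\ell)_+$ and Jensen's inequality we get
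\begin{multline*}
\int\Phi(b^\xi-b^{Q,j}_t)\ell^\xi\,d\mu\\
\le\int\Big[2\int\Phi(b^\xi-b^{\xi'})\ell^{\xi'}d\mu+2M\int(\ell^\xi-2\ell^{\xi'})_+\,d\mu\Big]Q(d\xi'|y).
\end{multline*}
The bracket is at most $2\delta_j+2M\eta_j$ if $\xi,\xi'\in\Omega_{j,s}$, and at most $6M$ in any case. Integrate against $\one_{\rho^j_s\ge1/2}P(d\xi)$. The $y$-marginal of this measure is at most twice that of $Q$, so Lemma \ref{hidden} gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Let $j$ be large, let $(t,\e)$ be $j$-admissible, and let $P,Q\in\A(z,t,\e)$. Write $N=N_j$, $\be=\be_j(t,\e)$, $\rho=\rho^{j+1}$ and $D_s=\n b^{P,j+1}_s-b^{Q,j+1}_s\n$. Then $\Lambda_j\le5$ and
\begin{equation}\label{eb}
\be\sqrt t\le2N^{-\g-4a},\qquad N^{-1}\le N^{-2q}\le\be N^{-q}.
\end{equation}

\emph{Step 1: a bound for $\zeta_j$.} Let $r=4^{-q}t$ and $\e'=\e+C_0(2Nr)^{-q}$. The pair $(r,\e')$ is $(j+1)$-admissible, because
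\[
\e'\sqrt r\le2^{-q}N^{-\g-4a}+C_0(2N)^{-q}\le(2N)^{-\g-4a}.
\]
Choose $K$ such that $(C_0+K)2^{-q(1-2q)}\le K$. Then $\be_{j+1}(r,\e')\le\be$. Apply Lemma \ref{restart} at level $j+1$ and condition on $\Y^{j+1}_t$. Jensen's inequality yields
\begin{equation}\label{s1}
\zeta_j\le C(\delta_{j+1}+\eta_{j+1}+e^{-N_{j+1}}).
\end{equation}

\emph{Step 2: the density.} For $s\le t$ the pair $(s,\e(t/s)^q)$ is $j$-admissible, and the corresponding value of $\be_j$ is $\be(t/s)^q$. Hence, outside an event of $P$-probability $N^2\zeta_j$,
\[
\int_0^{\tau_j\wedge t}\big(D_s-5\be(t/s)^q\big)_+\,ds\le N^{-2}.
\]
Since $\int_{t-r}^t(t/s)^{2q}\,ds\le Cr$, it then follows from \eqref{gir} at level $j+1$ that $\langle L\rangle$, stopped at $\tau_j$, increases on $[t-r,t]$ by at most $CN^{2\g}(\be^2r+N^{-2})$. Put $h(r)=C'N^{\g+a}(\be\sqrt r+N^{-1})$ with $C'$ large, put $s_k=t-2^{-k}t$, and let
\[
\Omega'=\big\{|\log\rho_s-\log\rho_t|\le h(2^{-k}t)\text{ for all }s\in[s_k,t],\ 0\le k\le j\big\}.
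\]
By the exponential martingale inequality, these bounds hold for the stopped process outside a further event of probability $2(j+1)e^{-N^{2a}/2}$. As $h(t)\le CN^{-3a}$, they force $\tau_j>t$. The event $\Omega'$ is symmetric in $P$ and $Q$. Therefore
\begin{equation}\label{s2}
P(\Omega'^c),\ Q(\Omega'^c)\le\pi_j:=N^2\zeta_j+2(j+1)e^{-N^{2a}/2},\qquad\text{and hence }\eta_j\le\pi_j.
\end{equation}
Moreover, for $s\le t$,
\begin{equation}\label{s2b}
\E_P[\rho_s\one_{\Omega'^c}]\le2P(\Omega'^c)+Q(\rho_s>2)\le3\pi_j .
\end{equation}

\emph{Step 3: a bound for $\delta_j$.} Put $s_{j+1}=t$ and $f_k=\E_P[g_t\,|\,\F_{s_k}\vee\Y^j_t]$. By Bayes' formula,
\begin{equation}\label{bayes}
\rho^j_t(b^{Q,j}_t-b^{P,j}_t)=\E_P[\rho_t(b^{Q,j+1}_t-b^{P,j+1}_t)\,|\,\Y^j_t]+\Pi,
\end{equation}
where
\[
\Pi=\E_P[(\rho_t-1)(g_t-b^{P,j}_t)\,|\,\Y^j_t]=\sum_{k=1}^{j+1}\E_P[(\rho_{s_k}-\rho_{s_{k-1}})(f_k-b^{P,j}_t)\,|\,\Y^j_t].
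\]
For $r\le t/2$ the pair $(r,\e+C_0(Nr)^{-q})$ is $j$-admissible. So for $1\le k\le j$ and $r=t-s_{k-1}$, Lemma \ref{restart} with $Q=P$, applied at time $s_k$, gives
\[
\n f_k-b^{P,j}_t\n\le\min\{2M,\ C(\e+(Nr)^{-q})+U_k\},\qquad\E_PU_k\le C(\delta_j+\pi_j),
\]
with $U_k\ge0$. For $k=j+1$ this holds with $U_k=0$, since then $Nr\le1$. On $\Omega'$ we have $|\rho_{s_k}-\rho_{s_{k-1}}|\le Ch(r)$. By \eqref{eb} and $q<\frac12$, the product of the two bounds is at most
\[
CN^{\g+a}\big[\be\sqrt r\,(\e+(Nr)^{-q}+U_k)+N^{-1}\big]\le CN^{-3a}(\be+U_k).
\]
Using \eqref{s2b} off $\Omega'$, we obtain $\n\Pi\n\le CjN^{-3a}\be+U$, where $U\ge0$ and $\E_PU\le Cj(N^{-3a}\delta_j+\pi_j)$.

On $\{\rho^j_t\ge\frac14\}$ we have $CjN^{-3a}\le\rho^j_t(\Lambda_j-\Lambda_{j+1})$, while $Q(\rho^j_t<\frac14)\le\eta_j$. Thus \eqref{bayes} gives
\begin{align*}
\E_Q\big(\n b^{Q,j}_t-b^{P,j}_t\n-\Lambda_j\be\big)_+
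&\le2M\eta_j+\E_P[\rho_t(D_t-\Lambda_{j+1}\be)_+]+\E_PU\\
&\le CjN^{-3a}\delta_j+Cj\pi_j ,
\end{align*}
where the middle term was bounded by $2\zeta_j+2MQ(\Omega'^c)$. Taking the supremum and absorbing the first term, we find $\delta_j\le Cj\pi_j$. With \eqref{s1} and \eqref{s2} this shows that, for large $j$,
\begin{equation}\label{rec}
\zeta_{j-1}\le N_j^3\zeta_j+e^{-N_j^a}.
\end{equation}

\emph{Step 4: conclusion.} Suppose that $j$ is so large that $\omega(N_j^{-c_0})\le\e_0$. Let $X'_t$ be $X_t$ with the terms $i>j+1$ omitted. It is $\Y^{j+1}_t$-measurable, and $\n g_t-G(t,X'_t)\n\le2\e$ on $\Omega_{j+1,t}$. Hence
\[
\E_P\big(\n b^{P,j+1}_t-G(t,X'_t)\n-2\e\big)_+\le2Me^{-2N},
\]
and similarly for $Q$. Since $2\g<1$, \eqref{crude} gives $\zeta_j\le e^{-N_j/2}$ for these $j$. Iterating \eqref{rec} therefore yields
\[
\zeta_j\le\sum_{n>j}2^{3n^2}e^{-N_n^a}
\]
for all large $j$, uniformly in $\e_0$. In particular $\pi_j\le N_j^{-1}$. The distance in the proposition is at most $\E_P(1-\rho_t)_+\le h(t)+\pi_j\le CN^{-3a}$.
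\end{proof}

\begin{theorem}\label{wp}
Under Assumption \ref{ass} and {\rm(G)}, equation \eqref{SEE} has for each $x\in E$ a weak solution, and its law is unique. The same is true of \eqref{Ek}, and the law of the solution depends continuously on $z$.
\end{theorem}

\begin{proof}
Delay the argument of $G$ by $1/n$ and solve step by step. By Gronwall's lemma the approximate solutions are bounded in terms of the datum and the supremum of the noise term. The map $g\mapsto\int_0^\cdot S(\cdot-s)Bg_s\,ds$ is compact from $L^2(0,1;H)$ to $C([0,1];E)$, because $S(t)B$ is compact and norm continuous for $t>0$. So the approximations are tight, jointly with the underlying Wiener processes. Since $G$ is continuous and independence of future Wiener increments passes to the limit, every limit point is a solution.

Let $G$ be tame. On $[t_k,t_{k+1}]$, solutions of \eqref{Ek} belong to $\A(z,r_k,\e)$ for every $\e>0$. For two such solutions, the distance in Proposition \ref{core} is nondecreasing in $j$ and tends to zero, so it vanishes. The observations determine $(g,w)$, $X$ and $z^+$. Conditioning successively at the times $t_k$ gives uniqueness for \eqref{Ek}.

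In general, let $G_R$ be $G$ composed with the projection onto the ball of radius $R$; it is tame on $[0,1]$. Start the existence argument at the exit time from this ball. This continues any stopped solution to a solution for $G_R$. So the stopped law is unique and equals that for $G_R$, and we let $R\to\infty$. Continuity in $z$ follows from tightness and uniqueness. Proposition \ref{dec} gives uniqueness for \eqref{SEE}.
\end{proof}

\section{Strong Feller property and equivalence of laws}\label{sec4}

We can now state the main result.

\begin{theorem}\label{main}
Let Assumption \ref{ass} and {\rm(G)} hold, and let $T>0$. If \eqref{cost} holds, then:
\begin{itemize}
\item[(i)] the measures $\nu^x_T$, $x\in E$, are equivalent;
\item[(ii)] $x\mapsto\nu^x_T$ is uniformly continuous in total variation on bounded sets.
\end{itemize}
Conversely, each of {\rm(i)} and the strong Feller property at time $T$ implies $\kappa(T)<\infty$.
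\end{theorem}

The proof rests on two lemmas. It alternates decay and control on shrinking intervals, in the manner of Lebeau and Robbiano \cite{LR}.

\begin{lemma}\label{smooth}
If $t\le\frac12$ and $\kappa(t)<\infty$, each $y\in E$ can be steered to $0$ in time $2t$ by a control $u\in H^1_0(0,2t;H)$ with $\n u\n_\infty\le C\kappa(t)t^{-1/2}\n y\n$.
\end{lemma}

\begin{proof}
Let $\mathscr U:E\to L^2(0,t;H)$ be the linear map giving the null control of least norm, extended by zero. Let $\psi\in C_c^\infty(t/2,t)$ satisfy $\int\psi=1$ and $|\psi|+t|\psi'|\le C/t$, and put $y(v)=\psi(v)S(v)y$. Then $u=\int(\mathscr Uy(v))(\cdot-v)\,dv$ is an average of null controls for $y$. Its derivative is $\int(\mathscr Uy'(v))(\cdot-v)\,dv$, so analyticity gives $\n u'\n_{L^2}\le C\kappa(t)\n y\n/t$.
\end{proof}

We now choose the points $t_k$. Let $\ell_k$ be the measure of the set of $t\in(0,1]$ where the nonincreasing function $\log^+\log^+\log^+\kappa$ exceeds $k\log(1+a/2)$. By \eqref{cost}, $\sum_{k\ge1}\ell_k<\infty$. For $k\ge1$ put $r_k=4\ell_{k+k_0}+(k+k_0)^{-2}$, with $k_0$ so large that $r_0:=1-\sum_{k\ge1}r_k>0$. Then
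\begin{equation}\label{rk}
\log\kappa(r_k/4)\le\exp\big((1+a/2)^{k+k_0}\big),\qquad k\ge1.
\end{equation}
For a Borel function $F:E\to[0,1]$ put $V_k(z)=\E F(X_1)$, where $X$ solves \eqref{Ek}. By uniqueness, $V_k(z)=\E V_{k+1}(z^+)$. Let $\K_k(N)$ be the set of $y\in C([t_k,1];E)$ with
\[
\n y_t\n\le2e^{-c_0(N(t-t_k))^\theta}\ \text{ for }t\le t_k',\qquad y_t=S(t-t_k')y_{t_k'}\ \text{ for }t\ge t_k'.
\]
Let $\Delta_k(N)$ be the supremum of $|V_k(z+y)-V_k(z)|$ over all $z$ and all $y\in\K_k(N)$.

\begin{lemma}\label{iter}
If $G$ is tame, then $\Delta_1(N)\le CN^{-3a}$, uniformly in $F$.
\end{lemma}

\begin{proof}
Lipschitz functions with values in $[0,1]$ determine the total variation distance, so we may take $F$ Lipschitz. Let $n_1=N$ be large, and let $n_{k+1}$ be the largest power of $2$ not exceeding $n_k^{1+a}$. Then $n_{k+1}\ge n_k^{1+a/2}$. For large $N$ it follows from \eqref{rk} that
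\[
\kappa(r_k/4)r_k^{-1/2}\le\exp\big(\tfrac12c_0(n_kr_k/2)^\theta\big)\quad\text{for all }k\ge1,
\]
and all the numbers $n_kr_k$ are large.

Let $y\in\K_k(n_k)$. By Lemma \ref{smooth}, choose a control $u$, supported in $[t_k',t_{k+1}]$, that steers $y_{t_k'}$ to $0$. Then $\n u\n_\infty\le1$. The curve $\tilde y_t=y_t+\int_{t_k}^tS(t-s)Bu_s\,ds$ vanishes after $t_{k+1}$, and
\[
\n u_t\n+\n\tilde y_t\n\le Ce^{-c(n_k(t-t_k))^\theta},\qquad t\in[t_k,t_{k+1}].
\]
Let $P$ be the system of the solution with datum $z$. Let $X$ be the solution with datum $z+y$, let $g$ be its drift, and let $Q$ be the law of $(g-u,w)$. The process associated with $Q$ and $z$ is $X-\tilde y$. By \eqref{om},
\[
P,Q\in\A\big(z,r_k,C(n_kr_k)^{-q}\big).
\]
Since $\tilde y$ vanishes after $t_{k+1}$, the next datum of either solution is given by \eqref{next} with the same $z$, using the observations of $P$ or $Q$ respectively.

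We have $(1+a)(\g+4a)<q$, so Proposition \ref{core} applies with $N_j=n_{k+1}$. Hence $P$ and $Q$ can be coupled so that, outside an event of probability $Cn_{k+1}^{-3a}$, the observations $Y^0,\dots,Y^j$ agree and the event of Lemma \ref{hidden}, taken at the end of the interval, occurs for both. The next data then differ by an element of $\K_{k+1}(n_{k+1})$. Thus
\[
\Delta_k(n_k)\le Cn_{k+1}^{-3a}+\Delta_{k+1}(n_{k+1}).
\]
Finally $\Delta_k(n_k)\to0$. Indeed, $F$ is Lipschitz, $\sup_{y\in\K_k(n_k)}\n y_1\n\to0$, the law of the noise term does not depend on the datum, and the drift contributes $O(1-t_k)$ to $X_1$. Summing over $k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T=1$ and $y\in E$. Let $u$ be the control of Lemma \ref{smooth} steering $y$ to $0$ at time $t_1$, and let $\tilde y$ be its trajectory. For the data $z$ and $z+S(\cdot)y$, define $P$ and $Q$ on $[0,t_1]$ as in the last proof.

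(ii) If $G$ is tame and $y$ is small, then $P,Q\in\A(z,t_1,\e)$ with $\e=C\n y\n+\omega(C\n y\n)$. The same coupling and Lemma \ref{iter} give
\[
|V_0(z+S(\cdot)y)-V_0(z)|\le CN_j^{-3a}\quad\text{whenever }\e\le N_j^{-\g-4a},
\]
uniformly in $z$ and $F$. Take $z=S(\cdot)x+Z'$ and average over $Z'$. For general $G$, Gronwall's lemma shows that the probability of leaving the ball of radius $R$ tends to $0$ as $R\to\infty$, uniformly for bounded data. Applying the tame case to $G_R$ proves (ii). In the same way, Lemma \ref{iter} gives for general $G$ and each $R$
\begin{equation}\label{U}
\lim_{N\to\infty}\sup\big\{|V_1(z+v)-V_1(z)|:\ \n z\n_\infty\le R,\ v\in\K_1(N)\big\}=0 .
\end{equation}

(i) After averaging over $Z'$, it suffices to show that $V_0(z)=0$ implies $V_0(z+S(\cdot)y)=0$. Fix $R,\epsilon>0$, and form $P$ and $Q$ with the drift $G_{R'}$, where $R'=R+3+\n\tilde y\n_\infty$. The function $V_1$ still refers to $G$. Put
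\[
\Gamma_t=z_t+\sum_i\int_0^{t\wedge t_1}\Psi_i(t,r)\,dY^i_r,\qquad t\in[0,1],
\]
and let $\Gamma^j$ be the same expression with $i\le j$. Since $V_0(z)=0$ and the truncation has no effect before the exit time, $V_1(\Gamma)=0$ holds $P$-almost surely on $\{\n\Gamma\n_\infty\le R+2\}$.

On $\Omega_{j,t_1}$, for large $j$, we have $\n\Gamma-\Gamma^j\n_\infty\le1$ and $(\Gamma-\Gamma^j)|_{[t_1,1]}\in\K_1(N_j)$. By \eqref{U}, the event
\[
D_j=\{\n\Gamma^j\n_\infty\le R+1,\ V_1(\Gamma^j)>\epsilon\}\in\Y^j_{t_1}
\]
has $P(D_j)\le e^{-N_j}$ for large $j$. So $Q(D_j)\to0$ by \eqref{crude}. Using \eqref{U} again,
\[
Q\big(\n\Gamma\n_\infty\le R,\ V_1(\Gamma)>2\epsilon\big)\le Q(D_j)+e^{-N_j}\to0 .
\]
The truncation has no effect on the event on the left. Letting $\epsilon\to0$ and $R\to\infty$ gives $V_0(z+S(\cdot)y)=0$.

For the converse, suppose $\kappa(T)=\infty$. By the closed graph theorem some $x$ cannot be steered to $0$. By duality there are $\xi_n\in E$ with $\langle S(T)x,\xi_n\rangle=1$ and $\n B^*S^*(\cdot)\xi_n\n_{L^2(0,T;H)}\le2^{-n}$. Since $\n\cdot\n_\beta\le C\n\cdot\n_{L^2}$, the solution starting from $sx$ satisfies $\langle X_T,\xi_n\rangle\to s$ almost surely. So the measures $\nu^{sx}_T$, $s\in\R$, are mutually singular, and both properties fail.
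\end{proof}

\begin{example}
Let $D\subset\R^d$ be a bounded smooth domain with $d<4\beta$, and let $O\subseteq D$ be open and nonempty. Consider, with Dirichlet boundary conditions,
\[
\partial_ty=\Delta y+\one_O\,\big(f(y)+\dot W^\beta\big),
\]
where the noise is white in space. Take $E=L^2(D)$ and $H=L^2(O)$, and let $B$ be extension by zero. Then $\lambda=d/4$, and $\kappa(t)\le e^{C/t}$ for $t\le1$ \cite{FZ}.

Suppose that $|f(r)-f(s)|\le C(\log1/h)^{-p}$ whenever $|r-s|\le h\le\frac12$, with $p>2\beta-1$. Then $|f(r)-f(s)|\le C(\log1/h)^{-p}(1+|r-s|/h)$ for all $r,s$. Taking $h=\n x-y\n$ shows that the Nemytskii operator satisfies (G), so Theorems \ref{wp} and \ref{main} apply. This covers every H\"older continuous $f$. For $d=2,3$, condition \eqref{MN} excludes even nonconstant Lipschitz functions.
\end{example}

\section{Optimality of the assumptions}\label{sec5}

\begin{theorem}\label{sharp}
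Let $\frac12<\beta<1$. In each of the following cases there are $H,E,A$ and an injective $B$ satisfying Assumption \ref{ass}, and a bounded continuous $G$, with the stated properties.
\begin{itemize}
\item[(a)] Given $0<p<2\beta-1$: \eqref{mod} holds, $\kappa(t)\le\exp(Ct^{-C})$ on $(0,1]$, and \eqref{SEE} has two strong solutions from $0$ with mutually singular laws.
\item[(b)] Given $p>0$ and a nonincreasing $\Theta:(0,1]\to\R$ with $\Theta(t)\ge\log(1/t)$ and $\int_0^1\Theta=\infty$: \eqref{mod} holds, $\kappa(t)\le\exp\exp\exp\Theta(t)$ for small $t$, and both equivalence of laws and the strong Feller property fail at $T=1$.
\item[(c)] Given $\lambda\in[0,\beta)$ and $\alpha\in(0,1]$ violating \eqref{MN}: Assumption \ref{ass} holds with this $\lambda$, $G$ is independent of $t$ and $\alpha$-H\"older, $\kappa(t)<\infty$ for all $t>0$, and both properties fail at every $T\in(0,1]$.
\end{itemize}
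In {\rm(b)} and {\rm(c)} the equation has a unique strong solution.
\end{theorem}

By Lemma \ref{smooth}, the system in (c) is null controllable in every time with $H^1_0$ controls, hence also in the sense of \cite{MN}.

\subsection{Finite-dimensional blocks}
Let $m\ge3$ be an integer, and let $\tau,b\in(0,1]$ satisfy $b\sqrt\tau\ge e^{-5m}$. The \emph{block} $\J(m,\tau,b)$ is the system in $\R^{2m+1}$, with scalar input $Y$, given by
\[
dx=A_0x\,dt+be_0\,dY,\qquad A_0=\tfrac m\tau(-I+\tfrac12J),
\]
where $Je_l=e_{l+1}$ for $l<2m$ and $Je_{2m}=0$. Since $\n e^{zA_0}\n\le\exp(\frac m\tau(\frac12|z|-\operatorname{Re}z))$, direct sums of blocks generate analytic semigroups. The cost of a direct sum with separate inputs is the supremum of the costs.

For a polynomial $\pi$ of degree at most $2m$, the vector $\xi$ with $\xi_l=(2/m)^l\pi^{(l)}(0)$ satisfies
\begin{equation}\label{poly}
\langle e^{tA_0}e_0,\xi\rangle=e^{-mt/\tau}\pi(t/\tau),\qquad|\xi|\le C^m\n\pi\n_{L^2(0,1)}.
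\end{equation}
Indeed, the coefficients of $\pi$ are at most $C^m\n\pi\n_{L^2(0,1)}$, and $(2/m)^ll!\le4^l$. Let $\chi$ be the continuous function equal to $0$ on $(-\infty,\frac14]$, equal to $1$ on $[\frac12,\infty)$, and affine in between. We use three properties of blocks.

\emph{Cost.} By \eqref{poly}, rescaling of $\pi$ and duality, the cost at time $t$ is at most $C^m(1\vee\frac\tau t)^{2m+1}e^{-mt/(2\tau)}$. So for an absolute constant $C_1\ge1$,
\begin{equation}\label{bc}
\kappa(t)\le1\ \text{ for }t\ge C_1\tau,\qquad\log\kappa(t)\le Cm\log(C/t)\ \text{ for }t\le1.
\end{equation}

\emph{Recording.} Start the block from $0$, and extend $Y$ by zero to negative times. For $v\in(0,1]$ let $\xi_v$ have the gamma law with shape $\lceil mv\rceil$ and rate $m$. By \eqref{poly},
\[
\int_0^t\mathbb P(\tau\xi_v>t-r)\,dY_r=Y_t-\E_{\xi_v}Y_{t-\tau\xi_v}
\]
is a linear functional of $x_t$ of norm at most $C^m$. It differs from $Y_t-Y_{t-\tau v}$ by at most $Cm^{-1/4}[Y]$, where $[Y]$ is the $\frac12$-H\"older seminorm on $[0,t]$.

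\emph{Triggers.} A \emph{trigger} is a block $\J(m,\tau,e^{-4m})$ driven by a scalar fBm $W$ alone, with output $\chi(e^{2m}\langle x,e_0\rangle)$. Suppose that $\sup_{[0,1]}|W|\le e^m$. If the trigger starts from $0$, its output is $0$ on $[0,1]$. If it is \emph{set}, that is, started from $e^{-m}e_0$, its output is $1$ on $[0,\tau]$.

Finally, splitting \eqref{var} at $|\xi|=n$ shows that
\begin{equation}\label{osc}
\n F'\n_\beta\le Cn^{-\g}\big(\n F'\n_{L^2}+n\n F\n_{L^2}\big),\qquad F\in H^1(\R),\ n>0.
\end{equation}
Unless stated otherwise, different blocks below have independent noises.

\subsection{Non-uniqueness}
The next lemma shows that a block can detect a feedback drift of size $m^{-p}$ when $p<2\beta-1$. The random phases in its proof are borrowed from dithered precoding in information theory \cite{ESZ}.

\begin{lemma}\label{channel}
Let $0<p<2\beta-1$ and $\eta=(2\beta-1-p)/7$. Let $m$ be large, $\tau\ge m^{-\eta}$ and $s\ge0$. There are continuous functions $g(t,x)$ and $o(t,x)\in[0,1]$, both $C^m$-Lipschitz in $x$, such that $|g|\le m^{-p}$, $g=0$ for $t\notin[s,s+\tau/4]$, and the following holds. For $\iota\in\{0,1\}$ let $x^\iota$ be the block started from $0$ with input $dY=\iota g(t,x^\iota_t)\,dt+dW$. Then, with probability at least $1-Cm^{-2\eta}$,
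\[
o(t,x^\iota_t)=\iota\quad\text{for all }t\in[s+\tau/4,s+\tau]\text{ and both }\iota.
\]
\end{lemma}

\begin{proof}
Let $n=\lfloor m^{2-\eta}\rfloor$, $v_i=i/(4n)$ and $s_i=s+\tau v_i$. For $0\le i<n$ let $T_i$ be the Chebyshev polynomial of degree $m$ for $[v_{i+1},1]$, normalised by $T_i(v_i)=1$, and put
\[
f_i(v)=T_i(v)\big[e^{v-v_i}(1-v+v_i)\big]^m.
\]
On $[v_i,v_{i+1}]$ this function is positive and decreases from $1$. Markov's inequality for polynomials gives $f_i\ge\frac12$ on $[v_i,v_i+cm^{-2}]$. On $[v_{i+1},1]$ we have $|T_i|\le2e^{-cm/\sqrt n}$, and hence $|f_i|+|f_i'|\le\exp(-m^{\eta/3})$. By \eqref{poly}, for $t\in[s,s+\tau]$,
\[
U_i(t)=\int_0^tf_i\big((r-s)/\tau\big)\,dY_r
\]
is a linear functional of $x_t$ of norm at most $C^m$, continuous in $t$.

Let $\vartheta=(n/\tau)^\beta m^{-3\eta}$. Let $\Phi_i$ be independent uniform phases, independent of $W$. Let $\phi_i$ be a continuous cut-off with values in $[0,1]$, supported in $[s_i,s_{i+1}]$ and equal to $1$ there except within $\tau m^{-3}$ of the endpoints. Define
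\[
g=m^{-p}\sum_i\phi_i(t)\cos(\vartheta U_i+\Phi_i),\qquad R=\sum_i\sin(\vartheta U_i+\Phi_i).
\]
For fixed $\iota$, the value $U_i(s_i)$ depends only on $W$ and $\Phi_0,\dots,\Phi_{i-1}$. So the phases $\psi_i=\vartheta U_i(s_i)+\Phi_i$ are, modulo $2\pi$, uniform, independent, and independent of $W$.

Outside an event of probability $O(m^{-1})$, the oscillation of $W$ is at most $(\tau/n)^\beta m^\eta$ on each $[s_i,s_{i+1}]$ and at most $m$ on $[s,s+\tau]$. Integration by parts then shows that
\[
\epsilon_i:=\vartheta\int_{s_i}^{s_{i+1}}f_i\big((r-s)/\tau\big)\,dW_r
\]
and $\vartheta(U_i(t)-U_i(s_i))$, $s_i\le t\le s_{i+1}$, are $O(m^{-2\eta})$. It also shows that the contribution of $[s_{i+1},t]$ to $\vartheta U_i(t)$ is $O(m^{-3})$ for $t\le s+\tau$. Put
\[
d_i=\vartheta m^{-p}\int f_i\big((r-s)/\tau\big)\phi_i(r)\,dr=O(m^{-2\eta}),\qquad d=\sum_id_i.
\]
Uniformly for $t\in[s+\tau/4,s+\tau]$ we obtain
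\[
R=\sum_i\sin(\psi_i+\epsilon_i)+\iota\sum_id_i\big(\cos^2\psi_i+O(m^{-2\eta})\big)+O(m^{-1}).
\]
Moreover, by the choice of $\eta$,
\[
d/\sqrt n\ge c\,n^{\beta+1/2}\tau^{1-\beta}m^{-2-p-3\eta}\ge m^\eta .
\]
Given $W$, the sums $\sum\sin(\psi_i+\epsilon_i)$ and $\sum d_i\cos^2\psi_i$ have means $0$ and $d/2$, and variances at most $n$. By Chebyshev's inequality, $|R-\iota d/2|\le d/8$ outside an event of probability $Cm^{-2\eta}$. By Fubini's theorem the same bound holds for some fixed values of the $\Phi_i$. Take $o=\chi(2R/d)$, extended to be constant in $t$ before and after $[s,s+\tau]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Fix an integer $L\ge1/\eta$. Take the direct sum over large $k$ of the blocks $\J(m_k,2^{2-k},2^{-k})$, where $m_k=2^{Lk}$. Then $B$ is Hilbert--Schmidt, and \eqref{bc} gives the bound on $\kappa$. Let $g_k,o_k,x^{k,\iota}$ be given by Lemma \ref{channel} with $s=2^{-k}$, and put
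\[
G(t,x)=\big(o_{k+1}(t,x^{k+1})\,g_k(t,x^k)\big)_k .
\]
At each time at most one component is nonzero. So \eqref{mod} follows from
\begin{equation}\label{minm}
\min(m^{-p},C^m\delta)\le C'(\log(e+1/\delta))^{-p}.
\end{equation}

Fix $\iota$ and $K$. Let block $K$ follow $x^{K,\iota}$, and solve the Lipschitz equations for blocks $K-1,K-2,\dots$ in turn. The function $g_k$ is supported in $[2^{-k},2^{1-k}]$, where the lemma applies to $o_{k+1}$. By the Borel--Cantelli lemma there is almost surely $k_1$ such that the conclusion of the lemma holds for all $k\ge k_1$. Block $k$ then follows $x^{k,\iota}$ for $k_1\le k\le K$. So the path of each block is independent of $K$ for large $K$. The limit $X^\iota$ is adapted and solves \eqref{SEE}. Along it, $o_k$ evaluated at time $2^{1-k}$ tends to $\iota$ almost surely. Hence the laws of $X^0$ and $X^1$ are singular.
\end{proof}

\subsection{Failure of the strong Feller property}
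In both remaining examples the equation is triangular, with finite-dimensional Lipschitz components, so it has a unique strong solution. It suffices to find a Borel set $D$, points $x_K\to0$ and a point $x$ such that
\begin{equation}\label{fail}
\nu^0_T(D)\le\tfrac12,\qquad\nu^{x_K}_T(D)\to1,\qquad\nu^x_T(D)=1.
\end{equation}
We let $x_K$ be the state in which the $K$-th trigger is set and all other coordinates vanish, and take $x=\sum_Kx_K$.

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
Fix an integer $\Lambda\ge2\vee(80p/\g)$. Put $m_k=2^{\Lambda^k}$, and let $C_1\tau_k$ be the measure of $\{\Theta>2k\log\Lambda\}$. Then $\tau_k\downarrow0$ and $\sum\tau_k=\infty$. Keep only the large indices $k$ with $\tau_k\ge k^{-2}$; their sum still diverges.

Split these indices into consecutive finite groups as follows. The first index $k$ of a group carries a trigger with parameters $m_k,\tau_k$. Each further index carries a block $\J(m_k,\tau_k,2^{-k})$ and a time $s_k$. The first of these times is $0$, and the time following $s_k$ is $s_k+\tau_k/2$. The group ends as soon as $1\in[s_k+\tau_k/2,s_k+\tau_k]$. If $t<C_1\tau_k$, then $m_k\le\exp(e^{\Theta(t)/2})$, so \eqref{bc} gives the bound on $\kappa$.

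Let $n_k=\lfloor m_k^{1/20}\rfloor$ and $\epsilon_k=m_k^{-\g/40}$. Let $f_k(t)=\sin(4\pi n_k(t-s_k)/\tau_k)$ on $[s_k,s_k+\tau_k/2]$, and $f_k=0$ elsewhere. The drift of block $k$ is $\epsilon_kf_k(t)$ times the output of its predecessor. If that output equals $\iota$ on the support of $f_k$, then
\[
\int f_k\,dY=\iota\epsilon_k\tau_k/4+W(f_k),\qquad\n f_k\n_\beta\le Cm_k^{-\g/20},
\]
by \eqref{osc}. For $t\in[s_k+\tau_k/2,s_k+\tau_k]$, the recording property gives a functional $R_k(t,\cdot)$ of the state, of norm at most $C^{m_k}$, which equals $\int f_k\,dY$ up to $Cm_k^{-1/5}[Y]$. Let the output of block $k$ be $\chi(4R_k/(\epsilon_k\tau_k))$. It equals $\iota$ at all these times, outside an event of probability $m_k^{-c}$ which depends only on the noise.

The predecessor's output is $C^{m_{k-1}}$-Lipschitz, and $\epsilon_k\le m_{k-1}^{-2p}$. Summing \eqref{minm} over $k$ therefore gives \eqref{mod}. Finally, \eqref{fail} holds for the set $D$ of states in which the last output of some group, at time $1$, equals $1$.
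\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(c)]
Now the oscillating signal is produced from the noise. We construct finite-dimensional \emph{stages} for all large $k$, one after another. Each has a Lipschitz output with values in $[0,1]$. In stage $k$ put $\tau=1/k$ and $\varrho=2^{-k}$. The stage contains a trigger with $m=k$. Its \emph{input} $I$ is the maximum of the outputs of this trigger and of the previous stage, if there is one. Three large integers $L,l_0,m$ will be chosen in this order.

\emph{The linear part.} Put $b=2^{-k}L^{-1/2}$ if $\alpha<1$, and $b=2^{-k}$ if $\alpha=1$. For each $n=2^l$ with $l_0<l\le l_0+L$, let $d_n=\lceil n^{2\lambda}\rceil$ and take independent $d_n$-dimensional fBms $W^n$ and $\widetilde W^n$. Define
\begin{gather*}
dV^n=-nV^n\,dt+dW^n,\qquad dY^n=I\epsilon_nf_n(V^n)\,dt+d\widetilde W^n,\\
f_n(V)=d_n^{-1/2}\big(\sin(n^\beta V_i)\big)_{i\le d_n},\qquad\epsilon_n=2^{-k}(bn^{\lambda-\beta})^\alpha .
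\end{gather*}
The state consists of the vectors $bV^n$ and of one block $\J(m,\tau,2^{-k}/(Ld_n))$ driven by each component of $W^n$ and of $Y^n$. Different stages use different $n$. The bound $\n S(t)B\n_{\calL_2}\le Ct^{-\lambda}$ is immediate if $\alpha<1$. If $\alpha=1$, then $\lambda\ge\frac12$, and it follows by summing over dyadic $n$.

As a function of $bV^n$, $f_n$ has Lipschitz constant $n^{\beta-\lambda}/b$. Hence $(\epsilon_nf_n)_n$ has $\alpha$-H\"older seminorm at most $C2^{-k}$, by a geometric sum if $\alpha<1$ and by orthogonality if $\alpha=1$. Its supremum tends to $0$ as $l_0\to\infty$, and the Lipschitz constant of $I$ is already fixed. So for large $l_0$ the drift of the stage has H\"older norm at most $C2^{-k}$.

\emph{The cost.} In view of \eqref{bc}, we need only consider a coordinate of $bV^n$ together with the block that shares its input. The output of the adjoint system with datum $(\xi',\xi'')$ is $y(s)=b\xi'e^{-ns}+y''(s)$, where $|y''(s)|\le e^{-ms/(2\tau)}|\xi''|$. Let $t=C_2\tau$, and let $\varpi$ be the norm of $be^{-ns}$ in $L^2(t/2,t)$. For large $l_0$ we have $\varpi\ge2e^{-nt}$. Looking at $[t/2,t]$, and using \eqref{poly} on $[0,\tau]$, we get
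\[
\varpi|\xi'|\le\n y\n_{L^2(0,t)}+e^{-C_2m/4}|\xi''|,\qquad|\xi''|\le C^m\big(\n y\n_{L^2(0,t)}+|\xi'|\big).
\]
For a large absolute constant $C_2$ and large $m$, these imply
\[
e^{-nt}|\xi'|+e^{-C_2m/2}|\xi''|\le2\n y\n_{L^2(0,t)}.
\]
So the stage has cost at most $2$ from time $C_2/k$ on. Being finite-dimensional, it is then null controllable in every time. Thus $\kappa(t)<\infty$ for all $t>0$.

\emph{The output.} Extend all paths by zero to negative times. Divide $[s-\varrho,s]$ into intervals of length $1/n$, and let $h$ run through their $L^2$-normalised Haar functions. Put $c_{n,h}=\int hf_n(V^n)\,dt$ and
\[
R_s=\frac1L\sum_{n,h}\epsilon_n^{-1}\Big\langle c_{n,h},\int h\,dY^n\Big\rangle .
\]
If $I=\iota\in\{0,1\}$ on $[s-\varrho,s]$, then $R_s=\iota R_s'+R_s''$. Here $R'_s=L^{-1}\sum|c_{n,h}|^2$, and $R''_s$ is $R_s$ with $\widetilde W^n$ in place of $Y^n$. By \eqref{osc}, \eqref{mult} and $\alpha(\beta-\lambda)\le\g$,
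\[
\E|R_s''|^2\le CL^{-2}\sum_n\epsilon_n^{-2}n^{-2\g}\le C4^kb^{-2\alpha}/L ,
\]
which tends to $0$ as $L\to\infty$. Each coordinate of $n^\beta V^n_{\cdot/n}$ is a fractional Ornstein--Uhlenbeck process of rate one. By the ergodic theorem, for $s>\varrho$ we have $R'_s\to c_*\varrho$ in $L^1$ as $l_0\to\infty$, where $c_*>0$ depends only on $\beta$.

Call $s\in[-1,1]$ \emph{bad} if $|R''_s|>c_*\varrho/8$, or if $s>\varrho$ and $R'_s<3c_*\varrho/4$. Choose $L$ and $l_0$ so that the bad set has measure less than $\varrho/4$ with probability at least $1-2^{-k}$.

For $v\le t$ we have $V^n_v=e^{n(t-v)}V^n_t-\int_v^te^{n(r-v)}\,dW^n_r$. So the recording property gives approximations $\hat R_s$ of $R_s$, for $s\in[t-\tau/2,t]$, which are locally Lipschitz functions of the state at time $t$ and otherwise depend only on $t-s$. For large $m$, with probability at least $1-2^{-k}$ we have $|\hat R_s-R_s|\le c_*\varrho/8$ for all such $s$ and all $t\le1$, whatever the input. Define the output to be
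\[
\chi\Big(\frac1\varrho\int_{t-\tau/2}^t\chi\big(\hat R_s/(c_*\varrho)\big)\,ds\Big).
\]
To make it globally Lipschitz, first project the state onto a ball which, with probability at least $1-2^{-k}$, is not left before time $1$ for any input.

\emph{Conclusion.} Outside an event of probability $C2^{-k}$, which depends only on the noise, the trigger of stage $k$ works and the following two statements hold on $[0,1]$. If the input vanishes identically, so does the output. If the input is $1$ on $[v,v']$ with $v'-v\ge2\varrho$, then the output is $1$ on $[v+2\varrho,\,1\wedge(v'+\tau/2-\varrho)]$.

We have $\sum_k2^{-k}<\infty$ and $\sum_k1/k=\infty$. Fix $T\in(0,1]$ and let $K$ be large. If trigger $K$ is set, then with probability at least $1-C2^{-K}$ the outputs of all sufficiently late stages equal $1$ at time $T$. Starting from $0$, all outputs vanish with probability at least $\frac12$, provided the first index is large. So \eqref{fail} holds for the set $D$ of states in which the output of some stage equals $1$.
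\end{proof}

\begin{remark}
Theorems \ref{wp} and \ref{sharp}(a) identify $2\beta-1$ as the critical exponent in \eqref{mod} for the class of equations in Assumption \ref{ass}. They do not decide the case $p=2\beta-1$. For particular $A$ and $B$, rougher drifts may be admissible, as in \cite{BLL,La}.
\end{remark}

\end{document}
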